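\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Assh}{Assh}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
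\newcommand{\Dsg}{\mathsf D_{\mathrm{sg}}}
\newcommand{\ps}[1]{[\![#1]\!]}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal bounds for $c$-Ulrich modules]{Optimal bounds for $c$-Ulrich modules and Cohen-Macaulay tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celikbas, Celikbas, Lyle, Takahashi and Yao proved that a module of rank $r$ is free if its tensor product with a $c$-Ulrich module is maximal Cohen-Macaulay and $c<1+1/r$. We determine the optimal bound on $c$ for every rank $r$ and every multiplicity $e$ of the ring, both for arbitrary local rings and for Gorenstein rings. In particular $c<e/(e-1)$ suffices in all ranks, as does $c<(e-\sqrt{e^2-4e})/2$ over Gorenstein rings with $e\ge4$. No absolute constant $c>1$ suffices, even over complete intersection domains. Our examples also answer a question of Celikbas and Piepmeyer on the vanishing of Tor.
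\end{abstract}

\maketitle

\section{Introduction}

Cohen-Macaulay modules with many generators have served to detect homological properties ever since Ulrich's criterion for a local ring to be Gorenstein \cite{Ul}; see for instance \cite{BHU,DGS,DK,JL,MS}. Celikbas, Celikbas, Lyle, Takahashi and Yao \cite{CCLTY} explained much of this behavior through tensor products. They call a Cohen-Macaulay module $M$ over a local ring $R$ \emph{$c$-Ulrich} if $\e_R(M)\le c\cdot\mu_R(M)$. Their main theorem \cite[1.1]{CCLTY} concerns a module $N$ of positive rank $r$ over a Cohen-Macaulay local ring. It asserts that $N$ is free as soon as $M\otimes_RN$ is maximal Cohen-Macaulay for some nonzero $c$-Ulrich module $M$ with
\[c<1+\frac1r.\]
This bound tends to $1$ as $r$ grows. So, unless $M$ is Ulrich, the theorem applies only to modules $N$ of bounded rank. The later tests of Dey, Ghosh and Saha \cite[Theorem A]{DGS} for $c<2$ also depend on the size of $N$, through its Betti or Bass numbers.

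We show that the dependence on the rank can be removed, and we find the best possible bound in terms of the rank of $N$ and the multiplicity of $R$. The answer is different for Gorenstein rings. For integers $e\ge4$ and $r\ge1$, set
\[\gamma_e=\frac{e-\sqrt{e^2-4e}}2
\qquad\text{and}\qquad
\gamma_{e,r}=\min_{1\le j\le r}\frac{\lceil j\gamma_e\rceil}{j}.\]
Thus $\gamma_e$ is the smaller root of $t^2-et+e$, and $\gamma_{e,r}$ is the least fraction with denominator at most $r$ that is not smaller than $\gamma_e$. One has $1+\frac1{e-2}<\gamma_e\le\gamma_{e,r}\le2$.

\begin{thm}\label{introA}
Let $R$ be a local ring of multiplicity $e\ge2$, let $M$ be a nonzero $c$-Ulrich module, and let $N$ be a finitely generated module of positive rank $r$. Suppose that $M\otimes_RN$ is maximal Cohen-Macaulay. Then $N$ is free in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $c<1+\dfrac1{\min\{r,e-1\}}$.
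\item $R$ is Gorenstein, $e\ge4$, and $c<\gamma_{e,r}$.
\end{enumerate}
Both bounds are optimal for every $e$ and $r$: when $c$ equals the bound, the conclusion fails over some one-dimensional local domain of multiplicity $e$, which is Gorenstein in case {\rm(ii)}.
\end{thm}

In particular, $c<e/(e-1)$ suffices in all ranks, and so does $c<\gamma_e$ in case (ii). A singular Gorenstein ring with $e\le3$ is a hypersurface. There $M$ or $N$ is free by a theorem of Huneke and Wiegand \cite[3.1]{HW}, so the optimal bound is $c<e$. We prove (i) in a form that contains \cite[3.4(ii)]{CCLTY}; see Theorem~\ref{general}. We also show that $c<e/(e-1)$ suffices when the rank hypothesis is replaced by $\Tor_1^R(M,N)=0$, which improves \cite[1.2(iii)]{CCLTY}; see Theorem~\ref{torone}.

One would like a bound that involves neither $r$ nor $e$. The codimension cannot take their place, as monomial space curves show (Example~\ref{space}). Complete intersections are a more promising class, since $c<2$ suffices over hypersurfaces and, by Theorem~\ref{introA}, over all complete intersections of multiplicity four. Our second main theorem shows that there is no absolute bound for this class either.

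\begin{thm}\label{introB}
For every real number $c>1$ there exist a one-dimensional complete intersection domain $R$ and maximal Cohen-Macaulay $R$-modules $M$ and $N$ such that $M$ is $c$-Ulrich, $M\otimes_RN$ is maximal Cohen-Macaulay, and $N$ is not free.
\end{thm}

Celikbas and Piepmeyer \cite[Question 1.5]{CP} asked whether a reflexive tensor product $M\otimes_RN$ over a complete intersection domain forces $\Tor^R_{>0}(M,N)=0$, at least when $M$, $N$ and $M\otimes_RN$ are maximal Cohen-Macaulay; see \cite{CW} for the background. The construction behind Theorem~\ref{introB} gives a negative answer. We state it together with one consequence of Theorem~\ref{introA}; see Section~\ref{applications} for more.

\begin{cor}\label{introC}\mbox{}
\begin{enumerate}[\rm(i)]
\item Let $R$ be a one-dimensional local domain, and let $M$ and $N$ be finitely generated modules, with $M$ torsion-free and $\e_R(M)-\mu_R(M)<\rank(M)$. If $\Tor_1^R(M,N)=0$, then $\pd_R(N)\le1$.
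\item Over some one-dimensional complete intersection domain $R$ there are maximal Cohen-Macaulay modules $M$ and $N$ such that $M\otimes_RN$ is maximal Cohen-Macaulay and, for $i>0$, $\Tor_i^R(M,N)$ vanishes exactly when $i$ is even.
\end{enumerate}
\end{cor}

In our proof of Theorem~\ref{introB}, both the rank of $N$ and the codimension of $R$ grow as $c$ approaches $1$. We do not determine the optimal bound within the class of complete intersections for a fixed rank $r\ge2$, or for a fixed codimension at least two.

\section{Preliminaries}

Local rings are commutative and Noetherian, and modules are finitely generated. We write $(R,\m,k)$ for a local ring and $I$ for an $\m$-primary ideal. For a module $M$, we denote by $\mu_R(M)$ its minimal number of generators, by $\ell(M)$ its length, by $\Omega M$ its first syzygy, and by $M^*$ the module $\Hom_R(M,R)$. The Hilbert-Samuel multiplicity $\e_R(I,M)$ is normalized by $\dim M$. We put $\e_R(M)=\e_R(\m,M)$ and $\e(R)=\e_R(R)$. Maximal Cohen-Macaulay modules are understood to be nonzero.

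\begin{defn}
A module $N$ \emph{has rank $r$ on} a set of primes if $N_\p\cong R_\p^r$ for each $\p$ in the set. It \emph{has rank $r$} if it has rank $r$ on $\Ass(R)$. We write $\Assh(M)$ for the set of $\p\in\Ass(M)$ with $\dim R/\p=\dim M$.
\end{defn}

A module of rank $r$ is free if and only if it is generated by $r$ elements. The next inequality is the source of the bound $1+1/r$; compare \cite[3.3 and 3.4]{CCLTY}.

\begin{lem}\label{basic}
Let $M\ne0$ and $N$ be $R$-modules such that $N/IN$ is free over $R/I$, $N$ has rank $r>0$ on $\Assh(M)$, and $M\otimes_RN$ is Cohen-Macaulay. Then
\[\mu_R(N)\cdot\ell(M/IM)\le r\cdot\e_R(I,M).\]
\end{lem}

\begin{proof}
Set $X=M\otimes_RN$. The left side is $\ell(X/IX)$, and the right side is $\e_R(I,X)$ by the associativity formula. Since $X$ is Cohen-Macaulay, $\ell(X/IX)\le\e_R(I,X)$.
\end{proof}

\begin{rmk}\label{torsion}
Suppose that $M\otimes_RN$ is nonzero of positive depth. The surjection $M\otimes_RN\to M\otimes_R(N/\Gamma_\m N)$ has kernel of finite length, so it is bijective. Counting generators gives $\mu_R(N/\Gamma_\m N)=\mu_R(N)$. The same holds with $M$ and $N$ interchanged.
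\end{rmk}

We will work mostly in dimension one, which the following lemma allows.

\begin{lem}\label{reduction}
Assume that $\dim R\ge1$, that $N$ has rank $r>0$ on $\Assh(R)$, that $N/IN$ is free over $R/I$, and that $M\otimes_RN$ is maximal Cohen-Macaulay. Then there are a one-dimensional Cohen-Macaulay local $R$-algebra $R'$ with maximal ideal $\m R'$ and a maximal Cohen-Macaulay $R'$-module $M'$ such that:
\begin{enumerate}[\rm(i)]
\item $N'=N\otimes_RR'$ has rank $r$, and $M'\otimes_{R'}N'$ is maximal Cohen-Macaulay.
\item $\e_{R'}(IR',R')=\e_R(I,R)$, $\e_{R'}(IR',M')=\e_R(I,M)$, and $M'/IM'$ has the same length over $R'$ as $M/IM$ has over $R$.
\item $R'$ is Gorenstein if $R$ is Gorenstein.
\end{enumerate}
\end{lem}

\begin{proof}
Passing to $R[t]_{\m R[t]}$, we may assume that $k$ is infinite. Set $d=\dim R=\dim M$. The primes at which $N$ is not free of rank $r$ form a closed set $V(\fa)$ with $\dim R/\fa<d$.

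Suppose $d\ge2$. Choose $x\in I$ superficial for $R$ and $M$, and outside the nonmaximal associated primes of $R$, $R/\fa$ and $M\otimes_RN$. Then $R/xR$ and $M/xM$ have dimension $d-1$, and their multiplicities with respect to $I$ are those of $R$ and $M$; see \cite[Sections 8.5 and 11.1]{HS}. Moreover $\dim R/(\fa,x)<d-1$. The element $x$ is regular on $M\otimes_RN$, and also on $R$ if $R$ is Gorenstein. So we may factor out $x$, and by induction we may assume $d=1$.

Now put $R'=R/\Gamma_\m R$ and $M'=M/\Gamma_\m M$. The multiplicities do not change, and $M'\otimes_RN\cong M\otimes_RN$ by Remark~\ref{torsion}. Reducing this isomorphism modulo $I$ gives $\mu_R(N)\ell(M'/IM')=\mu_R(N)\ell(M/IM)$.
\end{proof}

Our examples will be constructed over complete reduced rings and then transferred to domains.

\begin{lem}\label{domain}
Every one-dimensional complete reduced local ring containing $\mathbb Q$ is the completion $\widehat R$ of a local domain $R$. Every maximal Cohen-Macaulay $\widehat R$-module that has rank is the completion of an $R$-module.
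\end{lem}

\begin{proof}
By a theorem of Lech \cite{Le}, a complete local ring of positive depth that contains $\mathbb Q$ is the completion of a local domain. A maximal Cohen-Macaulay $\widehat R$-module of rank $\rho$ is the kernel of a surjection $\widehat R^\rho\to C$ with $C$ of finite length. It is therefore the completion of the kernel of $R^\rho\to C$.
\end{proof}

Completion does not affect multiplicities, numbers of generators, depths, the vanishing of Tor, or the Gorenstein and complete intersection properties.

\section{Main theorems}

Here we prove the positive assertions of Theorem~\ref{introA}. The idea is to split off free summands only after reducing to dimension one, where a module without free summands needs many generators.

\begin{lem}\label{nofree}
Let $R$ be a one-dimensional Cohen-Macaulay local ring, and let $L\ne0$ be a module of rank $j$ with no nonzero free summand. If $n=\mu_R(L)$, then $n\le\e(R)\cdot(n-j)$.
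\end{lem}

\begin{proof}
Dualizing a minimal presentation gives an exact sequence $0\to L^*\to R^n\to R^b$. No map $L\to R$ is surjective, so $L^*\subseteq\m R^n$. Hence $X=R^n/L^*$ needs $n$ generators. It is a submodule of $R^b$, so it is maximal Cohen-Macaulay, and its rank is $n-j$. Thus $n\le\e_R(X)=\e(R)(n-j)$.
\end{proof}

In the next theorem, neither $R$ nor $M$ is assumed to be Cohen-Macaulay.

\begin{thm}\label{general}
Let $M\ne0$ and $N$ be $R$-modules such that $N/IN$ is free over $R/I$, $N$ has rank $r>0$ on $\Assh(M)$, $M\otimes_RN$ is Cohen-Macaulay, and $\e_R(I,M)\le c\cdot\ell(M/IM)$. Set $e=\e_R(I,R/\Ann(M))$. If
\[(c-1)\cdot\min\{r,e-1\}<1,\]
then $\mu_R(N)=r$. In particular, $N$ is free if it has rank.
\end{thm}

\begin{proof}
If $N$ has rank, that rank is $r$, so it suffices to prove the first assertion. Replacing $R$ by $R/\Ann(M)$, we may assume that $\Assh(M)=\Assh(R)$. The case $\dim R=0$ is trivial. By Lemma~\ref{reduction} we may then assume that $R$ is Cohen-Macaulay of dimension one, that $M$ and $M\otimes_RN$ are maximal Cohen-Macaulay, and that $N$ has rank $r$. Note that $\e(R)\le\e_R(I,R)=e$.

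Suppose $\mu_R(N)>r$. Write $N$ as the direct sum of a free module and a module $L\ne0$ with no nonzero free summand. Let $j=\rank(L)$ and $n=\mu_R(L)$. The module $M\otimes_RL$ is a nonzero summand of $M\otimes_RN$, so it is maximal Cohen-Macaulay and $j>0$. We have $j\le r\le r(n-j)$, and Lemma~\ref{nofree} gives $j\le(e-1)(n-j)$. By Lemma~\ref{basic}, applied to $L$, we have $c\ge n/j$. Therefore
\[(c-1)\min\{r,e-1\}\ge\frac{n-j}j\min\{r,e-1\}\ge1,\]
a contradiction.
\end{proof}

If $M\otimes_RN$ is maximal Cohen-Macaulay, then $\dim M=\dim R$. In that case $\Assh(M)\subseteq\Ass(R)$ and $\e_R(R/\Ann(M))\le\e(R)$, so Theorem~\ref{general} gives Theorem~\ref{introA}(i).

When $\Tor_1$ vanishes, no rank is needed. The proof combines a length count in the style of \cite[2.1]{JL} with the removal of free summands over an Artinian quotient.

\begin{thm}\label{torone}
Let $M\ne0$ be a $c$-Ulrich $R$-module and set $e=\e_R(R/\Ann(M))$. Let $N$ be a module such that $\Tor_1^R(M,N)=0$ and $M\otimes_RN$ is Cohen-Macaulay of dimension $d=\dim M$. If $(c-1)(e-1)<1$, then $N$ is free.
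\end{thm}

\begin{proof}
We may assume that $k$ is infinite. Choose a sequence $\boldsymbol x=x_1,\dots,x_d$ in $\m$ that is superficial for $R/\Ann(M)$ and $M$. It is regular on $M$ and on $M\otimes_RN$, and $\overline M=M/\boldsymbol xM$ has length $\e_R(M)$.

There is a quotient ring $B$ of $R$, of length $e$, over which $\overline M$ is a module. If $d=0$, take $B=R/\Ann(M)$. If $d>0$, let $R'$ be the quotient of $R/(\Ann(M),x_1,\dots,x_{d-1})$ by its $\m$-torsion. This is a one-dimensional Cohen-Macaulay ring of multiplicity $e$, and it acts on $M/(x_1,\dots,x_{d-1})M$ because that module has positive depth. As $x_d$ generates a reduction of its maximal ideal, we can take $B=R'/x_dR'$.

Suppose that $N$ is not free, and let $A$ be a minimal presentation matrix, of size $n\times b$ with $b>0$. The kernel $K=AM^b$ of $M^n\to M\otimes_RN$ is isomorphic to $M\otimes_R\Omega N$, so it needs $b\mu_R(M)$ generators. Since $\boldsymbol x$ is regular on $M\otimes_RN$, we have $K/\boldsymbol xK\cong A\overline M^b$. Over $B$, the rows of $A$ lie in the module $(\m B)^b$, which has length $b(e-1)$. So after invertible row operations over $B$, at most $b(e-1)$ rows are nonzero. It follows that
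\[b\mu_R(M)\le\ell(A\overline M^b)\le b(e-1)\,\ell(\m\overline M)\le b(e-1)(c-1)\mu_R(M),\]
which contradicts the hypothesis.
\end{proof}

Over a Gorenstein ring, duality supplies a second inequality. Recall that a maximal Cohen-Macaulay module $N$ over such a ring has a \emph{complete resolution}. This is an exact complex $T$ of finitely generated free modules, with $T^*$ exact, obtained by splicing a minimal resolution $T_{\ge0}$ of $N$ with the dual of a minimal resolution of $N^*$. We write $N^\sharp=(\Omega N)^*$. If $N$ has no nonzero free summand, the exact sequence $0\to N^*\to T_0^*\to N^\sharp\to0$ has $N^*\subseteq\m T_0^*$. Since $\e_R(N^*)=\e_R(N)$, we then get
\begin{equation}\label{sharp}
\mu_R(N^\sharp)=\mu_R(N),\qquad \e_R(N^\sharp)=\e(R)\mu_R(N)-\e_R(N).
\end{equation}

\begin{prop}\label{window}
Let $R$ be a one-dimensional Gorenstein local ring of multiplicity $e$. Let $M$ and $N$ be maximal Cohen-Macaulay modules with no nonzero free summands. Assume that $N$ has rank and that $M\otimes_RN$ is maximal Cohen-Macaulay. Then:
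\begin{enumerate}[\rm(i)]
\item $M^\sharp\otimes_RN^\sharp$ is maximal Cohen-Macaulay.
\item $e\ge4$ and $\gamma_e\le\dfrac{\mu_R(N)}{\rank(N)}\le\dfrac{\e_R(M)}{\mu_R(M)}\le e-\gamma_e$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $T$ be a complete resolution of $N$. It is split exact at the minimal primes, so $T\otimes_RX$ has homology of finite length for every module $X$. As $H_0(T\otimes_RM)$ is a submodule of $N\otimes_RM$, it is zero. Put $C=T\otimes_R\Omega M$. Then $H_{-1}(C)\cong H_0(T\otimes_RM)=0$. So, if $B$ denotes the image of $C_0\to C_{-1}$, the module $C_{-1}/B$ embeds in $C_{-2}$. It is thus torsion-free, and $\Ext^1_R(C_{-1}/B,R)=0$.

A map $C_0\to R$ that vanishes on the boundaries vanishes on the cycles, because $H_0(C)$ has finite length. It therefore factors through $B$ and extends to $C_{-1}$. This proves that $C_{-1}^*\to C_0^*\to C_1^*$ is exact. Now $C_i^*=T_i^*\otimes_RM^\sharp$ and $\coker(T_{-1}^*\to T_0^*)=N^\sharp$. Hence $N^\sharp\otimes_RM^\sharp$ embeds in the torsion-free module $C_1^*$. It is nonzero by \eqref{sharp}.

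(ii) Put $\nu=\mu_R(N)/\rank(N)>1$ and $u=\e_R(M)/\mu_R(M)$. Apply Lemma~\ref{basic} to $(M,N)$ and to $(M^\sharp,N^\sharp)$. In view of \eqref{sharp}, this gives
\[\nu\le u\qquad\text{and}\qquad\frac\nu{\nu-1}\le e-u.\]
For $\nu\le t\le u$ we obtain
\[\frac{t^2}{t-1}=t+\frac t{t-1}\le u+\frac\nu{\nu-1}\le e.\]
So $t^2-et+e$ has real roots, and $\nu$ and $u$ lie between them.
\end{proof}

The following theorem contains Theorem~\ref{introA}(ii).

\begin{thm}\label{gorenstein}
Let $R$ be a Gorenstein local ring of multiplicity $e\ge4$. Let $M$ and $N$ be modules such that $N$ has rank $r>0$ and $M\otimes_RN$ is maximal Cohen-Macaulay. If $\e_R(M)<\gamma_{e,r}\cdot\mu_R(M)$, then $N$ is free.
\end{thm}

\begin{proof}
Suppose $\mu_R(N)>r$, so that $\dim R\ge1$. By Lemma~\ref{reduction} and Remark~\ref{torsion}, we may assume that $\dim R=1$ and that $M$ and $N$ are maximal Cohen-Macaulay. The module $M$ is not free, because $\gamma_{e,r}\le2<e$. So $M$ and $N$ have nonzero direct summands $M_0$ and $L$ without nonzero free summands. Let $j=\rank(L)$, so that $1\le j\le r$. Proposition~\ref{window}, applied to $M_0$ and $L$, gives $\mu_R(L)\ge\lceil j\gamma_e\rceil$. Lemma~\ref{basic}, applied to $M$ and $L$, now yields
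\[\frac{\e_R(M)}{\mu_R(M)}\ge\frac{\mu_R(L)}j\ge\gamma_{e,r},\]
a contradiction.
\end{proof}

\begin{eg}
For $e=4$ we have $\gamma_{4,r}=2$ for every $r$. For $e=5$ we have $\gamma_5=(5-\sqrt5)/2\approx1.382$. The bound $\gamma_{5,r}$ equals $2$ for $r=1$, $3/2$ for $2\le r\le4$, and $7/5$ for $5\le r\le12$.
\end{eg}

The bound in Theorem~\ref{torone} is optimal for every $e\ge2$.

\begin{eg}
Let $R=k[x_1,\dots,x_{e-1}]/(x_1,\dots,x_{e-1})^2$. The injective hull $M$ of $k$ is $\frac e{e-1}$-Ulrich. Let $N=R^{e-1}/R(x_1,\dots,x_{e-1})$. Then $\Tor_1^R(M,N)$ is the kernel of the map $M/\m M\to M^{e-1}$ given by $m\mapsto(x_im)_i$. It vanishes because $\m M$ is the socle of $M$, but $N$ is not free.
\end{eg}

For Ulrich modules, \cite[1.2(i)]{CCLTY} allows a third alternative hypothesis, namely that $M$ is faithful. That case has no analogue of our theorems.

\begin{eg}
Let $R=k\ps{x,y}/(xy)$, $N=R/(x)$ and $M=R\oplus N^a$. Then $M$ is faithful and $\frac{a+2}{a+1}$-Ulrich, and $M\otimes_RN\cong N^{a+1}$ is maximal Cohen-Macaulay.
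\end{eg}

\section{On the sharpness of the bounds}

In this section $k=\mathbb C$. We complete the proof of Theorem~\ref{introA} by translating it into linear algebra.

Fix $e\ge2$ and nonzero scalars $\lambda_1,\dots,\lambda_e$ with sum zero. Let $H\subseteq k^e$ be the hyperplane $\sum\lambda_ph_p=0$. Inside the product ring $D=k^e\ps z$, consider the subrings
\[R_0=k+zD\qquad\text{and}\qquad R_1=k+Hz+z^2D.\]
Both are one-dimensional complete reduced local rings containing $k\ps z$. They have multiplicity $e$, since $\m D=zD$. The ring $R_1$ is Gorenstein. Indeed, $R_1/zR_1$ is graded with components $k$, $H/k$ and $k^e/H$, and the form $\sum\lambda_ph_ph'_p$ is nondegenerate on $H/k$.

A $k^e$-module is a vector space with a decomposition $E=\bigoplus_{p=1}^eE_p$. For two such modules $E$ and $V$, let $E*V=\bigoplus_pE_p\otimes_kV_p$, which is a direct summand of $E\otimes_kV$. We call a pair of vector subspaces $F\subseteq E$ and $G\subseteq V$ \emph{spanning} if the projection $F\otimes_kG\to E*V$ is surjective.

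\begin{lem}\label{linear}
Let $E$ and $V$ be $k^e$-modules with $\dim E_p=s\ge1$ for all $p$. Let $0\ne G\subseteq V$ be a subspace, and let $\pi\colon E\to k^n$, with $n>s$, be a linear map that is injective on each $E_p$. Let $(R,F)$ be either $(R_0,E)$ or $(R_1,\ker\pi)$. Assume:
\begin{enumerate}[\rm(a)]
\item The pair $(F,G)$ is spanning.
\item The map $E*V\to k^n\otimes_k(V/G)$ induced by $\pi$ is injective.
\end{enumerate}
Then there are maximal Cohen-Macaulay $R$-modules $M$ and $N$ such that $M\otimes_RN$ is maximal Cohen-Macaulay, $M$ is $\frac{\dim V}{\dim G}$-Ulrich, $N$ has rank $n-s$, and $\mu_R(N)=n$. If the $V_p$ all have the same dimension, then $M$ has rank.
\end{lem}

\begin{proof}
Let $M=G+zV\ps z$. Then $\e_R(M)=\dim V$, and $\mu_R(M)\ge\dim G$ because $\m M\subseteq zV\ps z$. Its rank on the $p$th branch is $\dim V_p$.

Let $\iota\colon E\ps z\to D^n=\bigoplus_pk^n\ps z$ be the $D$-linear injection with components $\lambda_p^{-1}\pi|_{E_p}$. By the choice of $F$, the $R$-module $\iota(Fz+z^2E\ps z)$ is contained in $\m R^n$. Let $N$ be the quotient of $R^n$ by this submodule. It has rank $n-s$ and needs $n$ generators.

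The same components define an injection $E*V\to k^n\otimes_kV$; call its image $Y$. We have $M\otimes_RN=M^n/K$, where $K$ is generated by the products of elements of $\iota(Fz+z^2E\ps z)$ with elements of $M$. Thus $K\subseteq zY\ps z$. Equality holds, because $K$ contains $zY$ by (a). By (b), $Y\cap(k^n\otimes_kG)=0$, so $K=M^n\cap Y\ps z$. Hence $M\otimes_RN$ embeds in $((k^n\otimes_kV)/Y)\ps z$, and $z$ is regular on it. Finally, replace $N$ by $N/\Gamma_\m N$, using Remark~\ref{torsion}.
\end{proof}

To satisfy (a) and (b) over $R_1$, we use the following theorem from the invariant theory of matrices; see \cite[Theorem 1.4]{GGOW}, where its sources are given.

\begin{rmk}\label{blowup}
Let $\mathcal B$ be a linear space of maps between two complex vector spaces of the same finite dimension. Suppose that, for every subspace $Y$ of the source, the span $\mathcal BY$ of its images satisfies $\dim\mathcal BY\ge\dim Y$. Then $\mathcal B\otimes_k\Hom_k(k^m,k^m)$ contains an isomorphism for some $m\ge1$.
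\end{rmk}

The next proof begins with a standard dimension count for general representations of a quiver; compare \cite{Sc}. The hypothesis says that $n/s$ lies in $[\gamma_e,e-\gamma_e]$, an interval that also appears in the study of sums of $e$ projections \cite{KRS}.

\begin{lem}\label{generic}
Let $n$ and $s$ be positive integers with $n^2\le es(n-s)$, and let $\rho$ be a sufficiently divisible positive integer. Let $E$ and $V$ be $k^e$-modules with $\dim E_p=s$ and $\dim V_p=\rho$ for all $p$. For each integer $g$ with $es\rho/n\le g\le e\rho$, the spanning pairs form a nonempty open subset of $\Gr(n,E)\times\Gr(g,V)$.
\end{lem}

\begin{proof}
The hypothesis implies $s<n<es$. Openness is clear, so we need to find one spanning pair. Let $L_1,\dots,L_e$ be general $s$-dimensional subspaces of $k^n$. We claim that
\begin{equation}\label{semistable}
n\sum_p\dim(U\cap L_p)\le es\dim U\qquad\text{for every subspace }U\subseteq k^n.
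\end{equation}
We may assume that $u=\dim U$ satisfies $0<u<n$. Put $a_p=\dim(U\cap L_p)$. For fixed $U$, the subspaces meeting $U$ in dimension $a_p$ have codimension $a_p(n-u-s+a_p)$ in $\Gr(s,k^n)$. The subspace $U$ moves in a variety of dimension $u(n-u)$, and there are only finitely many possible tuples $(u,a_1,\dots,a_e)$. As the $L_p$ are general, it follows that
\[\sum_pa_p(n-u-s+a_p)\le u(n-u).\]
By convexity, the mean $a$ of the $a_p$ satisfies $ea(n-u-s+a)\le u(n-u)$. If $a>su/n$, the left side exceeds
\[e\cdot\frac{su}n\cdot\frac{(n-u)(n-s)}n\ge u(n-u).\]
So $a\le su/n$, which is \eqref{semistable}.

Let $\mathcal B$ be the space of maps $\bigoplus_pL_p\otimes k^n\to k^n\otimes k^{es}$ whose $p$th component is the tensor product of the inclusion $L_p\subseteq k^n$ with an arbitrary linear map $k^n\to k^{es}$. Source and target have dimension $esn$. Given a subspace $Y$ of the source, let $U_p\subseteq L_p$ be the smallest subspaces with $Y\subseteq\bigoplus_pU_p\otimes k^n$, and put $U=\sum_pU_p$. Then $\mathcal BY=U\otimes k^{es}$, and \eqref{semistable} gives
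\[\dim Y\le n\sum_p\dim U_p\le\dim\mathcal BY.\]
By Remark~\ref{blowup}, for some $m$ there are maps $k^{nm}\to k^{esm}$, one for each $p$, that induce an isomorphism
\[\bigoplus_pL_p\otimes k^{nm}\longrightarrow k^n\otimes k^{esm}.\]
Taking direct sums, we may replace $m$ by any multiple, so we may assume $\rho=nm$. Identify $E_p$ with the dual of $L_p$, and $V_p$ with the dual of $k^{nm}$. The transposed isomorphism shows that the images of the duals of $k^n$ and $k^{esm}$ in $E$ and $V$ form a spanning pair. Their dimensions are at most $n$ and $es\rho/n$, and the pair remains spanning when we enlarge them.
\end{proof}

We can now show that every ratio allowed by Proposition~\ref{window} occurs.

\begin{thm}\label{examples}
Let $n>j\ge1$ be integers. Assume either that $R=R_0$ and $n=j+1\le e$, or that $R=R_1$, $e\ge4$ and $\gamma_e\le n/j\le e-\gamma_e$. Then there are maximal Cohen-Macaulay $R$-modules $M$ and $N$, both having rank, such that $M$ is $\frac nj$-Ulrich, $\rank(N)=j$, $\mu_R(N)=n$, and $M\otimes_RN$ is maximal Cohen-Macaulay.
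\end{thm}

\begin{proof}
We apply Lemma~\ref{linear} with $s=n-j$.

For $R_0$, take $E=k^e$ and choose $\pi$ so that any $n$ of the lines $\pi(E_p)$ span $k^n$. For an $n$-element subset $\Sigma\subseteq\{1,\dots,e\}$, let $V_\Sigma=k^\Sigma$, and let $G_\Sigma$ be the hyperplane of vectors with coordinate sum zero. Condition (a) holds for $G_\Sigma\subseteq V_\Sigma$ because $G_\Sigma$ projects onto each coordinate, and (b) holds by the choice of $\pi$. Take for $G\subseteq V$ the direct sum over all $\Sigma$.

For $R_1$, the hypothesis says that $n^2\le esj=es(n-s)$. The positive integer $n'=es-n$ satisfies
\[(n')^2-es(n'-s)=n^2-es(n-s)\le0.\]
So Lemma~\ref{generic} applies to both $n$ and $n'$. Take $\rho$ sufficiently divisible, and choose general subspaces $F\subseteq E$ and $G\subseteq V$ of dimensions $n'$ and $e\rho j/n$. The inequality $e\rho j/n\ge es\rho/n'$ is equivalent to $n^2\le esj$, so $(F,G)$ is spanning. The annihilators $F^\perp$ and $G^\perp$ in the dual spaces have dimensions $n$ and $es\rho/n$, so they form a spanning pair as well. Dually, the map $E*V\to(E/F)\otimes_k(V/G)$ is injective. In particular the projection $\pi\colon E\to E/F\cong k^n$ is injective on each $E_p$, and (a) and (b) hold.
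\end{proof}

\begin{proof}[Proof of Theorem~\ref{introA}]
Only optimality remains. For (i), apply Theorem~\ref{examples} over $R_0$ with $j=\min\{r,e-1\}$. For (ii), write $\gamma_{e,r}=n/j$ with $j\le r$, and apply it over $R_1$; this is possible because $\gamma_e\le\gamma_{e,r}\le2\le e-\gamma_e$. In both cases add a free module of rank $r-j$ to $N$, and use Lemma~\ref{domain}.
\end{proof}

Adjoining power series variables gives examples in every positive dimension.

Over a ring of codimension $v$, modules that are $c$-Ulrich for some $c<1+1/v$ have strong test properties; see \cite[4.11]{CCLTY}. Nevertheless, no bound depending only on $v$ is possible in Theorem~\ref{introA}, already for $v=2$.

\begin{eg}\label{space}
Let $n\ge3$ and $m=(n-1)^2$, and put
\[R=k\ps{t^n,t^{n+m},t^{(n-1)m}}\ \subseteq\ M=k\ps{t^n,t^m}.\]
Then $\e_R(M)=\e(R)=n$, and $M/\m M$ has basis $1,t^m,\dots,t^{(n-2)m}$. So $M$ is $\frac n{n-1}$-Ulrich.

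The conductor of $M$ in $k\ps t$ is $\mathfrak c=t^{f+1}k\ps t$, where $f=(n-1)m-n$. The exponents $i(n+m)$ for $0\le i\le n-2$, together with $(n-1)m$, represent all residues modulo $n$, and none exceeds $f+n$. Hence $\mathfrak c\subseteq\m$. Let
\[K=\{(a,at,\dots,at^{n-1}):a\in\mathfrak c\}\qquad\text{and}\qquad N=R^n/K.\]
Then $N$ has rank $n-1$ and needs $n$ generators. As $K$ is stable under multiplication by $M$, we have $M\otimes_RN=M^n/K$. This module is torsion-free: if $a,at,\dots,at^{n-1}$ all lie in $M$, then $ak\ps t\subseteq M$, and so $a\in\mathfrak c$.
\end{eg}

\section{On \texorpdfstring{$c$}{c}-Ulrich modules over complete intersections}

We keep $k=\mathbb C$ and prove Theorem~\ref{introB} in two steps. First we find, over a one-dimensional complete intersection, a matrix $A$ and modules $M^-\subsetneq M^+$ on which $A$ has the same image and a torsion-free cokernel. Every module between two such modules has torsion-free tensor product with $\coker A$. Then we pass to a tensor power and a ramified extension, which creates enough room between them for a $c$-Ulrich module.

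We start from a variant of the ring in \cite[4.1]{Jo}. Let $Q=k\ps{x_1,\dots,x_4,y_1,y_2,y_3}$ and
\[f_1=x_1y_1+x_2y_2+x_3y_3,\qquad f_2=x_2y_1+x_3y_2+x_4y_3.\]
Put $Z_1=Q/(f_1)$ and $Z=Q/(f_1,f_2)$. Then $(Z,\n)$ is a complete intersection of dimension five. Set
\[J=(y_1,y_2,y_3)Z,\qquad P=Z/J=k\ps{x},\qquad L=Z/(x_1,\dots,x_4)=k\ps{y}.\]
The Jacobian matrix of $f_1,f_2$ with respect to the $x_i$ has minors $y_1^2$, $y_2^2-y_1y_3$ and $y_3^2$. So $Z$ is regular outside $V(J)$. Since $P$ is Cohen-Macaulay of dimension four, $J$ is maximal Cohen-Macaulay of rank one. It needs three generators, so it has no nonzero free summand.

Let $T$ be a complete resolution of $J$, indexed so that $T_{\ge1}$ is the minimal resolution of $J$. The differential $T_1\to T_0$ is then a composite
\[A\colon Z^3\twoheadrightarrow J\hookrightarrow Z^n,\qquad n=\mu_Z(J^*)\ge2,\]
and its entries lie in $\n$. For a bounded complex $X$ of $Z$-modules, put $h_i(X)=H_i(T\otimes_ZX)$. If $X$ is a module, then $h_i(X)=\Tor_i^Z(P,X)$ for $i\ge2$, and $h_1(X)$ is the kernel of $J\otimes_ZX\to X^n$. In particular $h_1(k)=J/\n J$.

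Recall that the singularity category $\Dsg(Z)$ is the quotient of the bounded derived category of finitely generated $Z$-modules by the perfect complexes. The $h_i$ vanish on perfect complexes, so they are functors on $\Dsg(Z)$. By Buchweitz's theorem \cite[4.4.1]{Bu}, the singularity category of a Gorenstein local ring is equivalent to the stable category of maximal Cohen-Macaulay modules.

\begin{lem}\label{periodic}
Let $C=Z\otimes_{Z_1}\Omega^3_{Z_1}(L)$. Then $h_i(C)=0$ for all even $i$, and $h_i(C)\cong k$ for all odd $i$. Moreover, there is a homomorphism $\varphi\colon C^3\to k$ such that $h_1(\varphi)$ is surjective.
\end{lem}

\begin{proof}
Let $\Lambda$ be the Koszul complex of $x_1,\dots,x_4$ over $Q$, with generators $\varepsilon_1,\dots,\varepsilon_4$. Let $\delta$ be the sum of its differential and left multiplication by $y_1\varepsilon_1+y_2\varepsilon_2+y_3\varepsilon_3$, so that $\delta^2=f_1$. The standard resolution of $L$ over $Z_1$ \cite[Section 7]{Ei} identifies $\Omega^3_{Z_1}(L)$ with the cokernel of $\delta\colon\Lambda^{\rm even}\to\Lambda^{\rm odd}$. This is a maximal Cohen-Macaulay $Z_1$-module. Hence $C$ is maximal Cohen-Macaulay over $Z$, with the periodic resolution
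\[\cdots\xrightarrow{\delta}\Lambda^{\rm odd}\otimes_QZ\xrightarrow{\delta}\Lambda^{\rm even}\otimes_QZ\xrightarrow{\delta}\Lambda^{\rm odd}\otimes_QZ.\]
After tensoring with $P$, the map $\delta$ becomes the Koszul differential on the variables of $k\ps x$. So for $i>0$ the module $\Tor_i^Z(P,C)$ is $0$ if $i$ is even and $k$ if $i$ is odd. Since $\Omega^2_Z(C)\cong C$, we have $h_i(C)\cong h_{i-2}(C)$ for all integers $i$. This proves the first assertion.

The relation $\delta(1)$ shows that $\xi=\sum_{i=1}^3y_i\otimes\varepsilon_i$ lies in the kernel $\Tor_1^Z(P,C)$ of $J\otimes_ZC\to C$. Thus $\xi$ is a torsion element, so it maps to zero in $C^n$ and belongs to $h_1(C)$. The entries of $\delta$ lie in the maximal ideal. So for $i=1,2,3$ there is a map $\varphi_i\colon C\to k$ sending $\varepsilon_i$ to $1$ and the other $\varepsilon_j$ to $0$. Then $h_1(\varphi_i)$ sends $\xi$ to the class of $y_i$ in $J/\n J$. Take $\varphi=(\varphi_1,\varphi_2,\varphi_3)$.
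\end{proof}

The key point is that $C$ can be replaced by a complex of modules of finite length. The phenomenon is of the kind discovered by Dutta, Hochster and McLaughlin \cite{DHM}, and the use of $K$-theory to produce such complexes is in the spirit of \cite{RS}.

\begin{lem}\label{finite}
There are a bounded complex $W$ of $Z$-modules of finite length and a chain map $W\to k$ that is isomorphic to $\varphi$ in $\Dsg(Z)$.
\end{lem}

\begin{proof}
Let $\mathcal F\subseteq\Dsg(Z)$ be the full subcategory of objects isomorphic to bounded complexes of modules of finite length. By \cite[Lemmas 2.1 and 2.6]{Or}, the bounded derived category of modules of finite length, modulo its perfect complexes, embeds fully faithfully in $\Dsg(Z)$. Hence $\mathcal F$ is a triangulated subcategory. By the calculus of fractions, every morphism from an object of $\mathcal F$ to $k$ is isomorphic to a chain map of the required kind. So it suffices to show that $C\in\mathcal F$.

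Let $\mathcal T$ be the triangulated subcategory of $\Dsg(Z)$ formed by the direct summands of objects of $\mathcal F$. Thomason's theorem on dense subcategories \cite[Theorem 2.1]{Th} says that an object of $\mathcal T$ lies in $\mathcal F$ if and only if its class in $K_0(\mathcal T)$ lies in the image of $K_0(\mathcal F)$. We show that $C$ lies in $\mathcal T$ and has class zero.

The support of $L$ meets $V(J)$ only in $\n$. So a high syzygy of $L$ over $Z$ is free on the punctured spectrum, and the endomorphism ring of $L$ in $\Dsg(Z)$ has finite length. Choose $a$ such that $y_1^a,y_2^a,y_3^a$ annihilate it. Then the Koszul complex of these elements on $L$ is a direct sum of shifts of $L$ in $\Dsg(Z)$. That complex resolves the finite length module $L/(y_1^a,y_2^a,y_3^a)L$, and therefore $L\in\mathcal T$.

Applying $Z\otimes^{\mathbf L}_{Z_1}-$ to the sequences that define the syzygies of $L$ over $Z_1$ gives $C[3]\cong Z\otimes^{\mathbf L}_{Z_1}L$ in $\Dsg(Z)$. Since $f_2L=0$, the latter complex has homology $L$ in degrees $0$ and $1$, and no other homology. Thus there is an exact triangle $L[1]\to C[3]\to L\to L[2]$. It follows that $C\in\mathcal T$, and that its class in $K_0(\mathcal T)$ is zero.
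\end{proof}

Fix $q\ge2$ such that $\n^q$ annihilates every term of $W$.

\begin{prop}\label{descent}
Let $R$ be the quotient of $Z$ by a regular sequence in $\n^q$. There are a maximal Cohen-Macaulay $R$-module $X$ and a surjection $\psi\colon X\to k$ such that $h_1(\psi)$ is surjective, and $h_i(X)$ vanishes exactly for even $i$. If $\dim R>0$, then $X$ can be chosen to have rank.
\end{prop}

\begin{proof}
The map $W\to k$ is a map of complexes of $R$-modules. Let $F$ be a resolution of $W$ by finitely generated free $R$-modules, with $F_i=0$ for $i\ll0$. For large $i$, the module $X'=\coker(F_{i+1}\to F_i)$ is maximal Cohen-Macaulay, and $X'[i]\cong W$ in $\Dsg(R)$. Let $X$ be the $i$th cosyzygy of $X'$ in a complete resolution, so that $X\cong W$ in $\Dsg(R)$. If $\dim R>0$, then $F$ is split exact at the minimal primes. In that case $X'$ has rank, and hence so does $X$.

A maximal Cohen-Macaulay approximation $X_k\to k$ is an isomorphism in $\Dsg(R)$. By Buchweitz's theorem, every morphism $X\to X_k$ in $\Dsg(R)$ comes from a homomorphism of modules. So the composite $X\cong W\to k$ is represented by a homomorphism $\psi$.

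Since $\pd_Z(R)<\infty$, restriction of scalars induces a functor $\Dsg(R)\to\Dsg(Z)$. It carries $\psi$ to a morphism isomorphic to $\varphi$. The assertions on the $h_i$ now follow from Lemma~\ref{periodic}. Finally, $\psi$ is surjective because $h_1(\psi)\ne0$.
\end{proof}

\begin{prop}\label{pair}
There are a one-dimensional reduced complete intersection $R$, which is a quotient of $Z$ by a regular sequence in $\n^q$, and maximal Cohen-Macaulay $R$-modules $M^-\subseteq M^+$ having rank, such that:
\begin{enumerate}[\rm(i)]
\item $M^+/M^-\cong k$.
\item The cokernel of $A\colon R^3\to R^n$ has rank $n-1$.
\item $A(M^-)^3=A(M^+)^3$, and the quotient of $(M^+)^n$ by this submodule is torsion-free.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be the quotient of $Z$ by four general forms of degree $q$. The fourfold $f_1=f_2=0$ in $\mathbb P^6$ is smooth away from the linear space $\mathbb P^3$ given by $y_1=y_2=y_3=0$. By Bertini's theorem, the four forms cut out finitely many reduced points on the fourfold, none in that linear space. Thus $R$ is a reduced one-dimensional complete intersection, and $JR$ is primary to its maximal ideal $\m$. At the minimal primes of $R$ the module $J$ is free and $T$ is split exact. This proves (ii).

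Take $M^+=X$ and $M^-=\ker\psi$, as in Proposition~\ref{descent}. Then (i) holds. In the exact sequence
\[h_1(M^+)\to h_1(k)\to h_0(M^-)\to h_0(M^+)=0\]
the first map is surjective, so $h_0(M^-)=0$. Hence, for both signs, $(M^\pm)^n/A(M^\pm)^3$ embeds in $T_{-1}\otimes_ZM^\pm$ and is torsion-free. The entries of $A$ lie in $\m$, so $A(M^+)^3\subseteq(M^-)^n$. Therefore $A(M^+)^3/A(M^-)^3$ is a submodule of finite length of the torsion-free module $(M^-)^n/A(M^-)^3$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introB}]
Let $R$ and $M^\pm$ be as in Proposition~\ref{pair}. Choose a parameter $z$ of $R$ and put $S=k\ps z$. Then $R$ and $M^\pm$ are finite free $S$-modules. Choose a basis $m_1,\dots,m_a$ of $M^+$ such that $zm_1,m_2,\dots,m_a$ is a basis of $M^-$. Write $K=A(M^\pm)^3$. By Proposition~\ref{pair}(iii), $K$ is a direct summand of $(M^+)^n$ over $S$.

\emph{The ring.} Fix $p\ge1$, and take all tensor powers over $S$. The ring $R^{\otimes p}$ is local. Choose $w\ge1$ such that the $w$th power of its maximal ideal lies in $zR^{\otimes p}$. Let $S'=k\ps t$, with $z=t^w$, and put
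\[R'=R^{\otimes p}\otimes_SS',\qquad B^\pm=(M^\pm)^{\otimes p}\otimes_SS'.\]
The ring $R'$ is finite free over $S'$, and $R'/tR'$ is the tensor product over $k$ of $p$ copies of the Artinian complete intersection $R/zR$. So $R'$ is a one-dimensional complete local ring and a complete intersection. It is reduced, because $R[1/z]$ is \'etale over $S[1/z]$. The $R'$-modules $B^-\subseteq B^+$ have rank, and $B^+/B^-$ has finite length.

\emph{The module $N$.} Let $N$ be the cokernel over $R'$ of the $n^p\times3^p$ matrix $A^{\otimes p}$. Its entries lie in the maximal ideal $\m'$ of $R'$, so $\mu_{R'}(N)=n^p$. By Proposition~\ref{pair}(ii), $N$ has rank $n^p-1$. The image of $A^{\otimes p}$ on both $B^-$ and $B^+$ is $K'=K^{\otimes p}\otimes_SS'$, which is a direct summand of $(B^+)^{n^p}$ over $S'$. Consequently, for every $R'$-module $M$ with $B^-\subseteq M\subseteq B^+$, the module
\[M\otimes_{R'}N=M^{n^p}/K'\ \subseteq\ (B^+)^{n^p}/K'\]
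is maximal Cohen-Macaulay.

\emph{The module $M$.} Let $\fa$ be the extension to $R'$ of the maximal ideal of $R^{\otimes p}$. Then $\m'=\fa+tR'$ and $\fa^w\subseteq t^wR'$. Inside $B^+[1/t]$, define
\[U=\sum_{j=0}^{w-1}t^{-j}\fa^jB^-\qquad\text{and}\qquad M=t^{-1}U\cap B^+.\]
We have $\m'U\subseteq tU$ and $B^-\subseteq U\subseteq t^{1-w}B^-$. In particular $B^-\subseteq M\subseteq B^+$. Moreover $\m'M\subseteq U\cap B^+$ and $tM=U\cap tB^+$. So $\m'M/tM$ embeds in the image of $U\cap B^+$ in $B^+/tB^+$.

The tensor products of the $m_i$ form an $S'$-basis of $B^+$. Write $B^+=B_0\oplus B_1$, where $B_0$ is spanned by the $(a-1)^p$ basis elements that do not involve $m_1$, and $B_1$ by the others. Then $B^-\subseteq B_0\oplus t^wB_1$, and hence $U\cap B^+\subseteq B_0\oplus tB_1$. It follows that $\ell(\m'M/tM)\le(a-1)^p$. Since $\ell(M/tM)=a^p$, we obtain
\[\e_{R'}(M)\le a^p\qquad\text{and}\qquad\mu_{R'}(M)\ge a^p-(a-1)^p.\]
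The integer $a$ does not depend on $p$. So, given $c>1$, the module $M$ is $c$-Ulrich for all large $p$.

To finish, replace $N$ by $N/\Gamma_{\m'}N$, using Remark~\ref{torsion}, and apply Lemma~\ref{domain}.
\end{proof}

\section{Additional applications}\label{applications}

Theorem~\ref{introA} removes the rank from the test for finite injective dimension in \cite[1.3(i)]{CCLTY}, for rings with a canonical module.

\begin{cor}
Let $R$ be a $d$-dimensional Cohen-Macaulay local domain of multiplicity $e\ge2$ with a canonical module $\omega$, and let $M\ne0$ be $c$-Ulrich. Assume that $c<e/(e-1)$, or that $R$ is Gorenstein, $e\ge4$ and $c<\gamma_e$. If $N$ is maximal Cohen-Macaulay and $\Ext^i_R(M,N)=0$ for $1\le i\le d$, then $\id_R(N)<\infty$.
\end{cor}

\begin{proof}
The vanishing of these Ext modules implies that $M\otimes_R\Hom_R(N,\omega)$ is maximal Cohen-Macaulay \cite[4.2]{CCLTY}. By Theorem~\ref{introA}, $\Hom_R(N,\omega)$ is free, so $N$ is a direct sum of copies of $\omega$.
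\end{proof}

The Huneke-Wiegand conjecture on torsion in $M\otimes_RM^*$ is now known to fail over Gorenstein domains \cite{CGI,Ph}. It holds for Ulrich modules by \cite[1.3(ii)]{CCLTY} and \cite{DK}. The next result extends that case and contains Corollary~\ref{introC}(i).

\begin{cor}
Let $R$ be a one-dimensional local domain of multiplicity $e$, and let $M\ne0$ be torsion-free. Assume that $\e_R(M)-\mu_R(M)<\rank(M)$, or that $R$ is Gorenstein, $e\ge4$ and $\e_R(M)<\gamma_e\cdot\mu_R(M)$.
\begin{enumerate}[\rm(i)]
\item If $\Tor_1^R(M,N)=0$, then $\pd_R(N)\le1$.
\item If $M\otimes_RM^*$ is torsion-free, then $M$ is free and $R$ is regular.
\end{enumerate}
\end{cor}

\begin{proof}
Put $c=\e_R(M)/\mu_R(M)$. Since $\e_R(M)=e\cdot\rank(M)$, the first hypothesis is equivalent to $(c-1)(e-1)<1$. By Theorems~\ref{general} and~\ref{gorenstein}, a torsion-free module is therefore free whenever its tensor product with $M$ is torsion-free. In (i) this applies to $\Omega N$, because $M\otimes_R\Omega N$ embeds in $M^{\mu_R(N)}$. In (ii) it shows that $M^*$ is free. In dimension one this forces the torsion-free module $M$ to be free \cite[2.13]{CGTT}. Then $c=e$, and the hypotheses leave only $e=1$.
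\end{proof}

Our last result contains Corollary~\ref{introC}(ii). It also shows that Tor-rigidity fails over Artinian complete intersections.

\begin{cor}
There are a complete intersection $R$ and maximal Cohen-Macaulay $R$-modules $M$ and $N$ such that $M\otimes_RN$ is maximal Cohen-Macaulay and, for $i>0$, $\Tor_i^R(M,N)=0$ if and only if $i$ is even. One can take $R$ to be Artinian, or to be a one-dimensional domain.
\end{cor}

\begin{proof}
Let $R$ be either the quotient of $Z$ by a system of parameters in $\n^q$, or the ring of Proposition~\ref{pair}. Let $M$ be the module $X$ of Proposition~\ref{descent}, and let $N$ be the cokernel of $A$ over $R$. Since $\pd_Z(R)<\infty$, the complex $T\otimes_ZR$ is exact. So $N$ is maximal Cohen-Macaulay, and $\Tor_i^R(M,N)=h_i(X)$ for $i>0$. As $h_0(X)=0$, the module $M\otimes_RN$ embeds in $T_{-1}\otimes_ZM$. Hence it is maximal Cohen-Macaulay, since $\dim R\le1$. In the one-dimensional case both modules have rank, and Lemma~\ref{domain} gives a domain.
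\end{proof}

\end{document}
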